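\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\xb}{\bar x}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Limit solutions and graph completions]{Limit solutions and graph completions:\\ a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the impulsive Cauchy problem
$$
\dot x=f(t,x,u,v)+\sum_{\alpha=1}^m g_\alpha(x)\dot u_\alpha,\qquad x(a)=\xb,
$$
where $u$ has bounded variation and $v$ is measurable. Aronna and Rampazzo proved that its graph completion solutions are exactly its BV simple limit solutions, that is, the everywhere pointwise limits of Carath\'eodory solutions whose inputs have equibounded variation and tend pointwise to $u$. We give a short, self-contained proof. Both implications come from one Gronwall estimate, combined with piecewise affine interpolation in one direction and with the Ascoli--Arzel\`a theorem in the other. The accompanying consistency and existence theorems are also proved in a few lines each.
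\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two notions of solution}

The control system
\begin{align}
\label{E}\tag{E} \dot x&=f(t,x,u,v)+\sum_{\alpha=1}^m g_\alpha(x)\dot u_\alpha,\qquad t\in[a,b],\\
\label{IC}\tag{IC} x(a)&=\xb
\end{align}
has a classical meaning when the input $u$ is absolutely continuous. We fix once and for all $\xb\in\R^n$ and a measurable control $v:[a,b]\to V$, and we write $x[u]$ for the Carath\'eodory solution produced by such an input. The hypotheses on the data are listed in Subsection \ref{hyp}.

If $u$ only has bounded variation, there are two natural ways to proceed. One may fill in the jumps of the graph of $u$, solve an ordinary differential equation along the resulting curve, and return to the time $t$ through a possibly discontinuous change of variable, called a \emph{clock}. This gives the \emph{graph completion solutions} (see \cite{Ris,BR,MR}, and \cite{AR} for clocks). Alternatively, one may approximate $u$ by regular inputs.

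\begin{definition}[{\cite[Definition 1.1]{AR}}]\label{deflim}
Let $u\in BV([a,b];U)$. A \emph{BV simple limit solution} of \eqref{E}-\eqref{IC} for $u$ is a map $x:[a,b]\to\R^n$ for which there are inputs $u_k\in AC([a,b];U)$ with $\sup_k\Var(u_k)<\infty$ and
$$
\big(u_k(t),x[u_k](t)\big)\to\big(u(t),x(t)\big)\qquad\text{for every }t\in[a,b].
$$
\end{definition}

In \cite{AR} the sequence $(u_k,x[u_k])$ is also required to be bounded and to converge in $L^1$. Both conditions are automatic, by \eqref{apriori} below and dominated convergence.

The main theorem of Aronna and Rampazzo \cite[Theorem 4.2]{AR}\footnote{Results in \cite{AR,MS1,MS2} are numbered as in the arXiv versions.} says that the two procedures give the same maps. Its distinctive feature is that the convergence holds at \emph{every} time, including the jump times, which may be dense. Compare the approximation of graphs in \cite{WZ} and, for systems with delays, the almost everywhere approximation in \cite{FMV}. The proof in \cite{AR} rests on two auxiliary results.
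\begin{itemize}
\item[(i)] \emph{An approximation theorem for clocks} \cite[Theorem 5.1]{AR}, which takes up most of the argument. The clock is mollified and the mollified maps are inverted. The inverses are corrected on each jump interval, in three cases, and the corrections are then shown to preserve convergence at all other times.
\item[(ii)] \emph{A continuity theorem for the space-time system} \cite[Proposition 4.1]{AR}, taken from \cite{BR,MR}. Applying it calls for some care, since the reparametrized controls $v$ need not converge on the intervals where time is frozen. A version adapted to this situation is \cite[Proposition 2.1]{MS1}.
\end{itemize}
The later proofs known to us, given by Motta and Sartori in more general settings, keep this scheme. The approximation theorem is extended in \cite[Theorem 4.2]{MS1} and used in \cite[Section 5]{MS2}.

The proof presented here uses neither result.
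\begin{itemize}
\item[a)] \emph{(Interpolation)} In place of (i), we interpolate the clock affinely on finite partitions whose nodes exhaust its jump times.
\item[b)] \emph{(A single estimate)} In place of (ii), we observe that one fixed space-time trajectory, read along an approximate clock, almost solves \eqref{E}. Gronwall's lemma then gives Proposition \ref{key}, which serves for both implications. No sequence of space-time trajectories and no weak convergence is needed.
\end{itemize}

The tools are classical. Interpolation as in a) is the usual way to show that a function with countably many discontinuities is of Baire class one. Stability of outputs under uniform perturbations of the parametrized graph goes back to Bressan and Rampazzo \cite{BR}; see \cite{CF} for a rough path counterpart. If the drift $f(t,x,u,v(t))$ is Lipschitz in $t$, Proposition \ref{key} reduces to the standard sup-norm estimate obtained by integration by parts (see \cite[Chapter 3]{FV}). To treat a drift that is merely measurable in $t$, we write its integral in the original time, by an observation close to one in \cite[Proposition 2.1]{MS1}, and we bound the area between two clocks. The arc-length compactness step of the ``if'' part is the one used in \cite{AR}.

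Section \ref{secstate} contains the remaining definitions and the statements, Section \ref{secproofs} the proofs, and Section \ref{secfurther} two comments on the scope of the method.

\subsection{Notation}

We write $AC(I;E)$ and $BV(I;E)$ for the everywhere defined maps from an interval $I$ into $E$ that are absolutely continuous and of bounded variation, respectively, and $\Var$ for the total variation. \emph{Increasing} means nondecreasing. Dots denote derivatives in the time $t\in[a,b]$, and primes denote derivatives in the parameter $s\in[0,1]$. A derivative is set equal to $0$ where it does not exist. Matrices carry the operator norm.

We use the ordinary substitution rule (see \cite[Chapter 7]{Rud}): if $\theta$ is increasing and absolutely continuous on $[c,d]$ and $h$ is bounded and Lebesgue measurable, then $(h\circ\theta)\theta'$ is measurable and
\begin{equation}\label{subst}
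\int_c^d (h\circ\theta)\,\theta'=\int_{\theta(c)}^{\theta(d)}h .
\end{equation}

\subsection{Standing hypotheses}\label{hyp}

\begin{itemize}
\item[(H1)] The sets $U\subset\R^m$ and $V\subset\R^l$ are compact.
\item[(H2)] The map $f:[a,b]\times\R^n\times\R^m\times V\to\R^n$ is measurable in $t$, continuous in $(x,u,v)$, and locally Lipschitz in $(x,u)$ uniformly in $(t,v)$.
\item[(H3)] The maps $g_\alpha:\R^n\to\R^n$ are locally Lipschitz.
\item[(H4)] For some $M>0$, all of $|f(t,x,u,v)|$, $|g_1(x)|,\dots,|g_m(x)|$ are at most $M(1+|(x,u)|)$.
\end{itemize}
These follow from the hypotheses of \cite{AR}, where the $g_\alpha$ are $C^1$ and $U$ has an additional approximation property. No commutativity is assumed. We abbreviate
$$
F(t,x,u):=f(t,x,u,v(t)),\qquad G(x):=\big(g_1(x)\,|\cdots|\,g_m(x)\big)\in\R^{n\times m}.
$$
For $w\in AC([a,b];U)$, the solution $x=x[w]$ exists, is unique, and satisfies $|\dot x|\le c(1+|x|)(1+|\dot w|)$ with $c$ independent of $w$. Hence, by Gronwall's lemma, for every $K\ge0$,
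\begin{equation}\label{apriori}
\sup\big\{\|x[w]\|_\infty+\Var(x[w]) :\ w\in AC([a,b];U),\ \Var(w)\le K\big\}<\infty .
\end{equation}

\section{Solutions for BV controls}\label{secstate}

\subsection{Graph completions and clocks}

Let $\cU$ be the set of Lipschitz curves $(\varphi_0,\varphi):[0,1]\to[a,b]\times U$ with $\varphi_0$ increasing and onto. For each of them, the \emph{space-time system}
\begin{equation}\label{st}
y'=F(\varphi_0,y,\varphi)\,\varphi_0'+G(y)\,\varphi',\qquad y(0)=\xb,
\end{equation}
has a unique Carath\'eodory solution $y=y[\varphi_0,\varphi]$ on $[0,1]$, and $y$ is Lipschitz. (The right-hand side is measurable in $s$ by the substitution rule.)

\begin{definition}[\cite{BR,AR}]\label{defgc}
Let $u\in BV([a,b];U)$. Suppose that $(\varphi_0,\varphi)\in\cU$ and $\sigma:[a,b]\to[0,1]$ satisfy
$$
(\varphi_0,\varphi)(\sigma(t))=(t,u(t))\qquad\text{for every }t\in[a,b].
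$$
Then $(\varphi_0,\varphi)$ is a \emph{graph completion} of $u$ and $\sigma$ is a \emph{clock}. A \emph{graph completion solution} of \eqref{E}-\eqref{IC} for $u$ is a map of the form $x=y[\varphi_0,\varphi]\circ\sigma$ that satisfies \eqref{IC}.
\end{definition}

Every right inverse of $\varphi_0$, and so every clock, is strictly increasing.

\subsection{The equivalence theorem}

\begin{theorem}[{\cite[Theorem 4.2]{AR}}]\label{main}
Let $u\in BV([a,b];U)$ and $x:[a,b]\to\R^n$. Then $x$ is a graph completion solution for $u$ if and only if it is a BV simple limit solution for $u$.
\end{theorem}

The proof occupies Subsections \ref{subkey}--\ref{subif}.

\begin{remark}
The requirement that $y\circ\sigma$ satisfy \eqref{IC} is left implicit in \cite{AR}. It cannot be omitted, because limit solutions always satisfy \eqref{IC}, whereas $y\circ\sigma$ may not. For example, take $\dot x_1=\dot u_1$, $\dot x_2=x_1\dot u_2$, $\xb=0$, $U=[0,1]^2$ and $u\equiv0$. If $\varphi$ runs once counterclockwise around $\partial U$ while $\varphi_0=a$, and $\sigma(a)$ is the end of this loop, then $y(\sigma(a))=(0,1)$.

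One may instead impose the stronger normalization $\sigma(a)=0$, $\sigma(b)=1$, as is done in \cite{MS1}. Our proof covers this reading too, since the clock built in the ``if'' part is so normalized.
\end{remark}

\subsection{Consistency and existence}

In \cite{AR}, Theorem \ref{main} is used to derive two further results, which also have short proofs. The first is contained in the following statement.

\begin{theorem}[{cf.\ \cite[Theorem 2.2(B)]{AR}}]\label{cons}
A BV simple limit solution $x$ for $u\in BV([a,b];U)$ satisfies \eqref{E} almost everywhere, with $\dot x$ and $\dot u$ understood as pointwise derivatives. In particular, if $u$ and $x$ are absolutely continuous, then $x=x[u]$.
\end{theorem}

The set $U$ has the \emph{Whitney property} if, for some $W\ge1$, any two points $p,q\in U$ are joined in $U$ by an absolutely continuous path of variation at most $W|p-q|$.

\begin{theorem}[{\cite[Theorem 2.4]{AR}}]\label{exist}
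If $U$ has the Whitney property, every $u\in BV([a,b];U)$ admits a BV simple limit solution.
\end{theorem}

\section{Proofs of Theorems \ref{main}, \ref{cons} and \ref{exist}}\label{secproofs}

\subsection{A comparison estimate}\label{subkey}

\begin{proposition}\label{key}
Let $(\varphi_0,\varphi)\in\cU$, $y:=y[\varphi_0,\varphi]$ and $K\ge0$. There is a constant $C$ with the following property. If $w\in AC([a,b];U)$ has $\Var(w)\le K$, and $\rho\in AC([a,b];[0,1])$ is increasing with $y(\rho(a))=\xb$, then
$$
\|x[w]-y\circ\rho\|_\infty\le C\delta,\qquad\text{where}\quad
\delta:=\max_{t\in[a,b]}\big|(\varphi_0,\varphi)(\rho(t))-(t,w(t))\big| .
$$
\end{proposition}

\begin{proof}
By \eqref{apriori}, a closed ball $B$ independent of $w$ contains the values of $x[w]$ and of $y$. Let $\Lambda$ be a bound and a Lipschitz constant for $G$ on $B$ and for every $F(t,\cdot,\cdot)$ on $B\times U$. Let $L$ be a Lipschitz constant for $(y,\varphi)$.

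Choose any right inverse $\sigma$ of $\varphi_0$, and consider the bounded measurable function $h(t):=F\big(t,y(\sigma(t)),\varphi(\sigma(t))\big)$. If $\varphi_0'(s)>0$, then $s$ is the only preimage of $\varphi_0(s)$, so $\sigma(\varphi_0(s))=s$. The drift term in \eqref{st} therefore equals $(h\circ\varphi_0)\varphi_0'$, and \eqref{subst} gives
\begin{equation}\label{int}
y(s_2)-y(s_1)=\int_{\varphi_0(s_1)}^{\varphi_0(s_2)}h\dd r+\int_{s_1}^{s_2}G(y)\varphi'\dd s,\qquad 0\le s_1\le s_2\le1 .
\end{equation}
Put $z:=y\circ\rho$ and $p:=\varphi\circ\rho$. Taking $s_1=\rho(a)$, $s_2=\rho(t)$, and substituting $s=\rho(r)$ in the last integral, we get
\begin{equation}\label{z}
z(t)=\xb+\int_{\varphi_0(\rho(a))}^{\varphi_0(\rho(t))}h\dd r+\int_a^tG(z)\dot p\dd r .
\end{equation}
We compare these two integrals with the corresponding terms of \eqref{E}.

\smallskip
\emph{The drift.} If $s$ lies between $\sigma(t)$ and $\rho(t)$, then $\varphi_0(s)$ lies between $t$ and $\varphi_0(\rho(t))$. So the region between the graphs of $\sigma$ and $\rho$ is contained in the strip $\{(t,s)\in\R\times[0,1]:|t-\varphi_0(s)|\le\delta\}$. Comparing areas,
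$$
\int_a^b|\sigma-\rho|\dd t\le2\delta .
$$
Now $|h(r)-F(r,z(r),w(r))|\le\Lambda\big(L|\sigma(r)-\rho(r)|+\delta\big)$, and the limits of the first integral in \eqref{z} are within $\delta$ of $a$ and $t$. Hence that integral differs from $\int_a^tF(r,z,w)\dd r$ by at most $\Lambda(2+2L+b-a)\delta$.

\smallskip
\emph{The impulsive term.} We have $|p-w|\le\delta$. The map $G\circ z$ is absolutely continuous, and $\Var(G\circ z)\le\Lambda L$ because $\rho$ is increasing. Integration by parts gives
$$
\Big|\int_a^tG(z)(\dot p-\dot w)\dd r\Big|\le\big(2\|G\circ z\|_\infty+\Var(G\circ z)\big)\delta\le\Lambda(2+L)\delta .
$$

\smallskip
Thus $z$ satisfies the integral equation of $x[w]$ up to an error of at most $C_0\delta$, where $C_0:=\Lambda(4+3L+b-a)$. Subtracting the two equations,
$$
|x[w](t)-z(t)|\le C_0\delta+\Lambda\int_a^t|x[w]-z|\,(1+|\dot w|)\dd r .
$$
Gronwall's lemma yields the claim with $C:=C_0\,e^{\Lambda(b-a+K)}$.
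\end{proof}

\subsection{Proof of the ``only if'' part of Theorem \ref{main}}\label{subonlyif}

Let $x=y\circ\sigma$, where $y=y[\varphi_0,\varphi]$, be as in Definition \ref{defgc}. Enumerate the at most countably many discontinuities of the increasing map $\sigma$. Choose a finite partition $P_k$ of $[a,b]$, of mesh at most $1/k$, whose nodes include the first $k$ of them (all of them, if there are fewer). Let $\sigma_k$ agree with $\sigma$ at the nodes and be affine between them.

If $t_1\le t\le t_2$, where $t_1,t_2$ are consecutive nodes of $P_k$, then both $\sigma_k(t)$ and $\sigma(t)$ lie in $[\sigma(t_1),\sigma(t_2)]$, and $\varphi_0$ maps this interval onto $[t_1,t_2]$. Therefore
\begin{equation}\label{interp}
|\sigma_k(t)-\sigma(t)|\le\sigma(t_2)-\sigma(t_1),\qquad|\varphi_0(\sigma_k(t))-t|\le1/k .
\end{equation}
It follows that $\sigma_k(t)\to\sigma(t)$ for every $t$: at a continuity point this is the first inequality, and a discontinuity point is a node for all large $k$.

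The inputs $u_k:=\varphi\circ\sigma_k$ are Lipschitz and take values in $U$. Since $\sigma_k$ is increasing, $\Var(u_k)\le\Var(\varphi)$. Also $y(\sigma_k(a))=x(a)=\xb$. Proposition \ref{key} with $(w,\rho)=(u_k,\sigma_k)$ and the second inequality in \eqref{interp} give
$$
\|x[u_k]-y\circ\sigma_k\|_\infty\le C/k .
$$
As $\varphi$ and $y$ are continuous, $(u_k,x[u_k])(t)\to(\varphi,y)(\sigma(t))=(u,x)(t)$ for every $t\in[a,b]$. \qed

\subsection{Proof of the ``if'' part of Theorem \ref{main}}\label{subif}

Let $(u_k)$ be as in Definition \ref{deflim}, with $\Var(u_k)\le K$. Parametrize the graph of $u_k$ by normalized length: set $\ell_k:=b-a+\Var(u_k)$ and
$$
\sigma_k(t):=\frac1{\ell_k}\int_a^t(1+|\dot u_k|)\dd r,\qquad\Phi_k(\sigma_k(t)):=(t,u_k(t)).
$$
Here $\sigma_k$ is an absolutely continuous increasing bijection of $[a,b]$ onto $[0,1]$, and $\Phi_k\in\cU$ has Lipschitz constant at most $\ell_k\le b-a+K$. By the Ascoli--Arzel\`a theorem, after passing to a subsequence, $\Phi_k$ converges uniformly to some $\Phi=(\varphi_0,\varphi)\in\cU$. Let $y:=y[\varphi_0,\varphi]$.

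Apply Proposition \ref{key} with $(w,\rho)=(u_k,\sigma_k)$. Then $\delta=\|\Phi-\Phi_k\|_\infty\to0$, so $\|x[u_k]-y\circ\sigma_k\|_\infty\to0$. Consequently
$$
(\varphi_0,\varphi,y)(\sigma_k(t))\to(t,u(t),x(t))\qquad\text{for every }t\in[a,b].
$$
Put $\sigma(t):=\limsup_k\sigma_k(t)$. By continuity, $(\varphi_0,\varphi,y)(\sigma(t))=(t,u(t),x(t))$ for every $t$. Moreover $\sigma(a)=0$ and $\sigma(b)=1$. Thus $(\varphi_0,\varphi)$ is a graph completion of $u$ with clock $\sigma$, and $x=y\circ\sigma$ is a graph completion solution. \qed

\subsection{Proof of Theorem \ref{cons}}

By Theorem \ref{main}, $(u,x)=(\varphi,y)\circ\sigma$ for some graph completion and some clock $\sigma$. Use \eqref{int} with this right inverse, so that $h(t)=F(t,x(t),u(t))$. Since $G\circ y$ and $\varphi$ are Lipschitz, for $t<\tau$ we get
$$
x(\tau)-x(t)=\int_t^{\tau}h\dd r+G(x(t))\big(u(\tau)-u(t)\big)+O\big((\sigma(\tau)-\sigma(t))^2\big).
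$$
Almost every $t$ is a Lebesgue point of $h$ at which the BV maps $x$, $u$ and $\sigma$ are differentiable. At such a point, dividing by $\tau-t$ and letting $\tau\downarrow t$ gives \eqref{E}. The last assertion follows from the uniqueness of Carath\'eodory solutions. \qed

\subsection{Proof of Theorem \ref{exist}}

Choose partitions $P_k$ as in Subsection \ref{subonlyif}, now using the discontinuities of $u$. Between consecutive nodes $t_1,t_2$, let $u_k$ follow a path from $u(t_1)$ to $u(t_2)$ given by the Whitney property. Then $u_k\in AC([a,b];U)$, $\Var(u_k)\le W\Var(u)$, and
$$
|u_k(t)-u(t_1)|\le W|u(t_2)-u(t_1)|\qquad\text{for }t\in[t_1,t_2].
$$
So $u_k\to u$ at the continuity points of $u$, and also at its discontinuities, which are eventually nodes. By \eqref{apriori} and Helly's selection theorem, a subsequence of $(x[u_k])$ converges at every point. Its limit is a BV simple limit solution for $u$. \qed

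\section{Extensions and limitations}\label{secfurther}

\subsection{Fields depending on $(t,u)$}

Theorem \ref{main} holds, with the same proof, for locally Lipschitz fields $g_\alpha(t,x,u)$ of at most linear growth. In Proposition \ref{key} one integrates by parts against $G(\varphi_0\circ\rho,z,p)$, whose variation is still bounded independently of $\rho$. Replacing this matrix by $G(r,z,w)$ in front of $\dot w$ then adds an error of at most $\Lambda K\delta$.

\subsection{Fields depending on $v$, and unbounded variation}

If the $g_\alpha$ depend on the measurable control $v$, the integration by parts is no longer available. If the variations of the inputs are not equibounded, the constant in Proposition \ref{key} is not uniform. We make no claim in these two cases; see \cite{MS2} and \cite{MS1}, respectively.

\end{document}
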